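# The full superconformal index of rank one 4d SCFTs from the Schur index

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a contiguity relation for the full superconformal index of the rank one $E_6,E_7,E_8$ theories. An explicit elliptic difference operator, of the same form in all three cases, maps the index at fugacity $t$ to the index at $t/p$. Starting from the Schur index, it determines the full index to all orders in all fugacities. The derivation uses the poles and surface defect equations of class $\mathcal S$; for $E_8$ we assume the type $D$ version of these equations. Independently, we compute the index of $H_0,H_1,H_2,D_4,E_6,E_7,E_8$ in closed form to first order in $q$, exactly in $p$ and $pq/t$. This establishes the universal form that Song conjectured for $E_8$ and gives infinite families of short multiplets that drop out of the index. We also show that one OPE coefficient previously claimed to vanish is nonzero.

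## 1 Introduction and Summary

The 4d $\mathcal N=2$ SCFTs $H_0,H_1,H_2,D_4,E_6,E_7,E_8$ each have one Coulomb branch generator, of dimension $\Delta=\frac65,\frac43,\frac32,2,3,4,6$. The flavor algebra, when present, has $h^\vee=6\Delta-6$. Song [1] found that the leading terms of the full index take a universal form,

$$
\begin{aligned}
\mathcal I=\mathrm{PE}\big[&\bar{\mathcal E}_{-\Delta}+\mathcal T+\chi_{\rm adj}\mathcal J-\chi_{\rm adj}\bar{\mathcal B}_{1,-\Delta(0,0)}-\bar{\mathcal B}_{1,1-2\Delta(0,0)}\\
&-\bar{\mathcal C}_{\frac12,\frac12-\Delta(\frac12,0)}-\chi_{\mathcal I_2}\hat{\mathcal B}_2-\chi_{\rm adj}\hat{\mathcal C}_{1(0,0)}+\dots\big].
\end{aligned}\tag{1.1}
$$

Each symbol is the index of a short multiplet. $\mathcal T$ and $\mathcal J$ are the stress tensor and current multiplets, and $\mathcal I_2$ is the representation of the Joseph relations. Song obtained (1.1) by expanding integral formulas for the first six theories and conjectured it for $E_8$. He interpreted the five negative terms as vanishing OPE coefficients.

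Low orders of the $E_8$ index were later obtained holographically [2]. Benvenuti has recently proposed an $\mathcal N=1$ Lagrangian for this theory and tested its index against S-duality to finite order [3]. To our knowledge, expressions that are both exact and uniform in the series exist only in limits. The Schur index is an affine vacuum character [4], which for $D_4$ and $E_n$ is given by the Kac–Wakimoto formula [5]. There are also uniform expressions in the generalized Coulomb limit [6] and the generalized Schur limit [7].

In this paper we obtain a uniform result without taking a limit. We use the conventions of [1], set $s=pq/t$, and write $\mathcal I(a;s)$ for the index with flavor fugacities $a$. Let $\Phi$ be the root system, with $(\gamma,\gamma)=2$, and let $\Lambda$ be the root lattice. Define

$$
\Phi_\gamma=\{\beta\in\Phi:(\beta,\gamma)=1\},\qquad (p^\gamma a)^\beta=p^{(\gamma,\beta)}a^\beta,\qquad \theta(z)=(z;q)(q/z;q).
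$$

Our main result is that, for $E_6$, $E_7$ and $E_8$,

$$
\boxed{\;\mathcal D_s\,\mathcal I(a;s)=q^{\Delta-1}K(s)\,\mathcal I(a;ps)\;}\tag{1.2}
$$

where

$$
\mathcal D_sf(a)=\sum_{\gamma\in\Phi}c_\gamma(a)f(p^\gamma a),\qquad
c_\gamma(a)=a^{(\Delta-1)\gamma}\,\Theta_\gamma(a)\,\frac{\theta(sa^\gamma)\,\theta(psa^\gamma)}{\theta(a^\gamma)\prod_{\beta\in\Phi_\gamma}\theta(a^\beta)},\tag{1.3}
$$

$$
\Theta_\gamma(a)=\sum_{\lambda\in\Lambda}\Big(-\frac{s^{\Delta-2}}p\Big)^{n}q^{\frac\Delta2\lambda^2+(2\Delta-5)\binom n2-(\Delta-1)n}\,a^{\Delta\lambda+(2\Delta-5)n\gamma},\qquad n=(\lambda,\gamma).\tag{1.4}
$$

To define the constant $K$, choose a root $\alpha$ and a point $b$ with $b^\alpha=1/s$. Then

$$
K(s)=\sum_{\gamma\in\Phi_\alpha}Y_\gamma(b),\qquad Y_\gamma(b)=\frac{\theta(pb^\gamma)\,\Theta_\gamma(b)}{\prod_{\beta\in\Phi_\gamma,\ \beta\perp\alpha}\theta(b^\beta)}.\tag{1.5}
$$

This sum is independent of the choices. It equals $1+O(q)$ for $E_7$ and $E_8$, and $1+1/(ps)+O(q)$ for $E_6$.

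The Schur limit is $s=p$. Iterating (1.2) therefore gives, for every $k\ge1$,

$$
\mathcal I\big|_{t=qp^{1-k}}=q^{-(\Delta-1)(k-1)}\,\frac{\mathcal D_{p^{k-1}}}{K(p^{k-1})}\cdots\frac{\mathcal D_{p}}{K(p)}\;\mathcal I_{\rm Schur}.\tag{1.6}
$$

Every coefficient of the full index can be read off from finitely many of these slices.

Our second result holds for all seven theories. At fixed $p$ and $s$,

$$
\mathcal I=\mathrm{PE}\left[\bar{\mathcal E}_{-\Delta}+\mathcal T+\chi_{\rm adj}\mathcal J-\frac{\chi_{\rm adj}\bar{\mathcal B}_{1,-\Delta(0,0)}+\bar{\mathcal B}_{1,1-2\Delta(0,0)}+\bar{\mathcal C}_{\frac12,\frac12-\Delta(\frac12,0)}}{1-ps^{\Delta-1}}+O(q^2)\right].\tag{1.7}
$$

This contains all the non-Schur terms of (1.1), now including $E_8$, and extends each negative one to an infinite tower. The last two terms of (1.1) lie in the Schur sector. We confirm them for $E_8$, but the last one needs a different interpretation: in all six theories with flavor symmetry,

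$$
\lambda[\mathcal T,\mathcal J,\hat{\mathcal C}_{1(0,0)}]\neq0 .\tag{1.8}
$$

Section 2 derives (1.2) from three properties of class $\mathcal S$ indices [8, 9]. For $E_8$, one of them is needed in type $D$, where it is the usual hypothesis [10] but has not been derived from S-duality. For $E_8$, equations (1.2) and (1.6) are conditional on it. Section 3 derives (1.7) and (1.8) without that hypothesis.

The strategy of working at integer coupling and then interpolating is familiar from Macdonald theory [11]. The operator $\mathcal D_s$ was suggested by Saito's primitive derivation, as used for reflection arrangements in [12].

## 2 The index of the $E_n$ theories to all orders

We show that on the slice $s=p^k$ the index belongs to a space of functions in which one residue determines everything. We then show that $\mathcal D_s$ maps each such space to the next, and compare residues.

Let $\Gamma$ be the elliptic gamma function. We use

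$$
\Gamma(pz)=\theta(z)\Gamma(z),\qquad \theta(q/z)=\theta(z),\qquad \theta(q^nz)=(-z)^{-n}q^{-\binom n2}\theta(z).\tag{2.1}
$$

### 2.1 Input from class $\mathcal S$

The first two inputs are the standard correspondence between poles of the index and Higgs branch flows [8].

**(A) Poles.** At fixed $p$, the index is a power series in $s$ and $t$. It continues to a Weyl invariant meromorphic function for $|s|,|q|<1$ and $a$ in the torus of the adjoint group. Its only singularities are the poles at $tp^mq^na^\alpha=1$, $m,n\ge0$, produced by the moment maps and their derivatives. For a root $\alpha$ these poles are simple.

**(B) Higgsing.** A minimal nilpotent vev leaves only $h^\vee-1$ free hypermultiplets, so

$$
\lim_{a^\alpha\to t}(1-ta^{-\alpha})\,\mathcal I=\mathcal R_t(a)\equiv\frac{\Gamma(t)}{(p;p)(q;q)}\prod_{\beta\in\Phi_\alpha}\Gamma(a^\beta).\tag{2.2}
$$

**(C) Surface defects.** The $E_6,E_7,E_8$ theories are three-punctured spheres with two full punctures, of type $\mathfrak h=A_2,A_3,D_4$ respectively [13, 14]. In each case $\mathfrak h$ has Coxeter number $\Delta$. For the weights $\Omega$ of a minuscule representation of $\mathfrak h$, let

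$$
H_\Omega f(a)=\sum_{\nu\in\Omega}\ \prod_{\beta\in\Phi(\mathfrak h),\,(\beta,\nu)=1}\frac{\theta(sa^\beta;p)}{\theta(a^\beta;p)}\ f(q^\nu a),\tag{2.3}
$$

where $\theta(z;p)$ has nome $p$. Then $H_\Omega\mathcal I$ is the same whichever full puncture it acts on. In type $A$ this follows from S-duality [8, 9]. In type $D_4$ it is the elliptic form of the hypothesis of [10].

We also need some sums over roots. For $\gamma\in\Phi_\alpha$ put $\Psi=\{\beta\in\Phi_\gamma:\beta\perp\alpha\}$. For a vector $\mu$ put $n=(\mu,\gamma)$ and $l=(\mu,\alpha)$. Then

$$
\sum_{\Phi_\gamma}\beta=(6\Delta-8)\gamma,\qquad \sum_{\Phi_\gamma}(\beta,\mu)\beta=2\Delta\mu+(2\Delta-4)n\gamma,\tag{2.4}
$$

$$
\sum_{\Psi}\beta=(2\Delta-3)(2\gamma-\alpha),\qquad \sum_{\Psi}(\beta,\mu)\beta=\Delta\mu+(\Delta-2)(2n\gamma-n\alpha-l\gamma)-l\alpha .\tag{2.5}
$$

To see (2.4), write each element of $\Phi_\gamma$ as $\gamma/2+w$. The $w$ are the weights of $\mathbf{20},\mathbf{32},\mathbf{56}$ of $A_5,D_6,E_7$, and $\sum w\otimes w=2\Delta$ on $\gamma^\perp$. For (2.5), write each element of $\Psi$ as $(2\gamma-\alpha)/3+w$. Now the $w$ are the weights of $(\mathbf 3,\mathbf 3),\mathbf{15},\mathbf{27}$ of $A_2^2,A_5,E_6$, and $\sum w\otimes w=\Delta$ on $\{\alpha,\gamma\}^\perp$.

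### 2.2 Spectral flow at $s=p^k$

Fix $k\ge1$ and take $p,q$ multiplicatively independent. Write $\mathcal I_k=\mathcal I(a;p^k)$ and define

$$
U_\lambda f(a)=q^{-k\Delta\lambda^2/2}\,a^{-k\Delta\lambda}f(q^\lambda a),\qquad U_\lambda U_\mu=U_{\lambda+\mu}.
$$

This is spectral flow at level $-k\Delta$. A holomorphic function that is quasi-periodic with negative level decays at infinity, and so vanishes.

Let $\mathcal V_k$ be the space of Weyl invariant meromorphic functions $f$ such that:

1. the poles of $f$ are at most simple and lie on the walls $a^\alpha=q^np^j$ with $n\neq0$ and $|j|<k$;
2. $U_\lambda f=f+(\lambda,\omega)$ for all $\lambda\in\Lambda$, for some vector-valued function $\omega$.

The function $\omega$ is then $U$-invariant and Weyl equivariant. We will use the following observation repeatedly.

$(*)$ Suppose $f$ satisfies condition 2 and is regular on $a^\alpha=p^j$. Then $U_\lambda f$ is regular there for $\lambda\perp\alpha$, so the polar part of $\omega$ on that wall is parallel to $\alpha$. Taking $(\lambda,\alpha)=n\ne0$ shows that $f$ has the same pole order on $a^\alpha=q^np^j$ as $\omega$ has on $a^\alpha=p^j$.

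**Lemma 1.** $\mathcal I_k\in\mathcal V_k$.

For $k=1$, condition 2 is the linear dependence on the lattice vector in the Kac–Wakimoto formula.

*Proof.* At $s=p^k$, each ratio in (2.3) equals $(-a^\beta)^{-k}p^{-\binom k2}$. The roots in the product sum to $\Delta\nu$. Thus (C) becomes an equation with constant coefficients,

$$
\sum_{\nu\in\Omega}U_\nu\,\mathcal I_k=\sum_{\nu\in\Omega'}U_\nu\,\mathcal I_k,\tag{2.6}
$$

where $\Omega$ and $\Omega'$ refer to the two punctures.

Let $\mathfrak a$ be the annihilator of $\mathcal I_k$ in the group algebra of $\Lambda$, or of the weight lattice in the case of $E_6$. This ideal is Weyl invariant. We first show that its only zero is the trivial character. Let $\xi$ be a zero.

*$E_7$ and $E_8$.* The algebra $\mathfrak h\oplus\mathfrak h$ is $D_3^2\subset D_6$ or $D_4^2\subset D_8$. Take for $\Omega$ the vector weights $\pm e_i$. Subtract from (2.6) its image under the exchange of $e_i\in\Omega$ and $e_j\in\Omega'$. This gives $(U_{e_i+e_j}-1)(U_{e_i-e_j}-1)\in\mathfrak a$. By Weyl invariance, $(U_\alpha-1)(U_\beta-1)\in\mathfrak a$ for all orthogonal roots.

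If $\xi^\alpha\ne1$, then $\xi$ is trivial on the roots orthogonal to $\alpha$. It therefore takes a single value $\zeta$ on $\Phi_\alpha$, with $\zeta^2=\xi^\alpha\neq1$. But $\Phi_\alpha$ contains an orthogonal pair, which is a contradiction.

*$E_6$.* Let $\epsilon_i,\epsilon'_j$ be the triplet weights of the two punctures. By (2.6), the $U_{\epsilon_i}$ and the $U_{\epsilon'_j}$ have the same elementary symmetric functions on $\mathcal I_k$. Hence $\prod_j(U_{\epsilon_1-\epsilon_j'}-1)\in\mathfrak a$. The Weyl group is transitive on triples of weights of the $\mathbf{27}$ whose differences are roots. So every such triple contains a weight on which $\xi=1$.

Suppose $\xi^\alpha\ne1$. There are six pairs $(w_i,w_i+\alpha)$ in the $\mathbf{27}$, and $\xi\ne1$ on at least one member of each. One of the sextets $\{w_i\}$, $\{w_i+\alpha\}$ then contains a triple of the above kind on which $\xi\ne1$, a contradiction. So $\xi$ is constant on the $\mathbf{27}$, and the constant is $1$.

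Now expand at the trivial character. The leading term of (2.6) is the nonzero traceless quadratic form $\sum_\Omega\nu\otimes\nu-\sum_{\Omega'}\nu\otimes\nu$. Traceless quadratic forms are an irreducible representation of $W(E_n)$, and the ideal they generate contains all cubics. It follows that

$$
U_\lambda\mathcal I_k=\mathcal I_k+(\lambda,\omega)+\lambda^2\,c(a).
$$

The function $c$ is $U$-invariant, and $2\lambda^2c=(U_\lambda+U_{-\lambda}-2)\mathcal I_k$. By (A), $\mathcal I_k$ is regular on $a^\alpha=p^j$. Choosing $\lambda\perp\alpha$ shows that $c$ is regular there too, and $U$-invariance extends this to all walls. Since the level is negative, $c=0$. This proves condition 2.

By (A), a pole on $a^\alpha=qp^j$ requires $j>-k$, and a pole on $a^\alpha=q^{-1}p^j$ requires $j<k$. Condition 1 now follows from $(*)$. ∎

### 2.3 Uniqueness

**Lemma 2.** If $f\in\mathcal V_k$ is regular on $a^\alpha=qp^{1-k}$, then $f=0$.

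*Proof.* By $(*)$ and Weyl invariance, the poles of $\omega$ lie on $a^\alpha\in q^{\mathbb Z}p^j$ with $|j|\le k-2$. Suppose there are any. Let $m$ be the largest $|j|$ that occurs, and let $R\,\alpha\ne0$ be the residue of $\omega$ on $a^\alpha=p^m$.

We locate the poles of $R$. At a generic point of an intersection of polar walls, the roots involved lie in a subsystem $A_1^2$ or $A_2$, so two or three walls meet. Multiply $\omega$ by their local equations. The resulting holomorphic vector is parallel to a different root on each wall, so it vanishes on the intersection. Hence $R$ is regular where two walls meet and has at most a simple pole where three meet.

Three polar walls can meet only if $a^\beta\in q^{\mathbb Z}p^i$ for some $\beta\in\Phi_\alpha$, with $|i|\le m$ and $|m-i|\le m$. Therefore

$$
R\prod_{\{\beta,\alpha-\beta\}\subset\Phi_\alpha}\ \prod_{i=0}^m\theta(p^{-i}a^\beta)
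$$

is holomorphic on the wall, where one $\beta$ is chosen from each pair. By (2.4), its level under $\Lambda\cap\alpha^\perp$ is $(m+1-k)\Delta<0$. So $R=0$, a contradiction.

Thus $\omega$ is holomorphic and vanishes. Then $f$ is $U$-invariant, and it is holomorphic by $(*)$, so $f=0$. ∎

### 2.4 The contiguity relation

**Lemma 3.** At $s=p^k$, the operator $\mathcal D_s$ maps $\mathcal V_k$ to $\mathcal V_{k+1}$.

*Proof.* Let $\mu\in\Lambda$ and $n=(\mu,\gamma)$. By (1.4), (2.1) and (2.4), the shift $a\to q^\mu a$ multiplies the factors of $c_\gamma$ as follows:

$$
\begin{aligned}
a^{(\Delta-1)\gamma}\Theta_\gamma&:\quad(-s^{\Delta-2}/p)^{-n}\,a^{-\Delta\mu-(2\Delta-5)n\gamma}\,q^{-\frac\Delta2\mu^2-(2\Delta-5)\binom n2+(2\Delta-2)n},\\
\theta(sa^\gamma)\theta(psa^\gamma)/\theta(a^\gamma)&:\quad(-ps^2)^{-n}\,a^{-n\gamma}\,q^{-\binom n2},\\
\textstyle\prod_{\Phi_\gamma}\theta(a^\beta)^{-1}&:\quad a^{2\Delta\mu+(2\Delta-4)n\gamma}\,q^{\Delta\mu^2+(2\Delta-4)\binom n2-(2\Delta-2)n}.
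\end{aligned}\tag{2.7}
$$

The product is $q^{\Delta\mu^2/2}a^{\Delta\mu}s^{-\Delta n}$. This says that $\mathcal D_s$ intertwines spectral flow at level $-k\Delta$ with spectral flow at level $-(k+1)\Delta$. So $g=\mathcal D_sf$ satisfies condition 2, with some $\omega_g$. It is also Weyl invariant.

Consider a wall $a^\alpha=q^np^j$ with $j\ne0$. The $c_\gamma$ are regular there. The term $f(p^\gamma a)$ has at most a simple pole, and only if $n\ne0$ and $|j+(\alpha,\gamma)|<k$. This allows $|j|=k+1$ only for $\gamma=\pm\alpha$, and in that case the zero of $\theta(psa^\gamma)$ removes the pole.

Now take $j=0$. On $a^\alpha=1$, the function $g$ has at most a simple pole and is even under reflection in $\alpha$, so it is regular. The function $(\alpha,\omega_g)$ has at most a double pole and is odd, so its pole is at most simple. By $(*)$, $g$ has at most simple poles on $a^\alpha=q^n$. ∎

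**The residue.** We compute the residue of $\mathcal D_s\mathcal I_k$ on the wall $a^\alpha=t/p=q/s$. The term $\gamma=\alpha$ does not contribute, because $\theta(sa^\alpha)=0$ there. The remaining singular terms have $\gamma\in\Phi_\alpha$, and each contributes $c_\gamma(a)\mathcal R_t(p^\gamma a)$. From (2.1) and (2.2),

$$
\frac{\mathcal R_t(p^\gamma a)}{\mathcal R_{t/p}(a)}=\theta(a^\alpha)\,\frac{\theta(a^\gamma)\theta(pa^\gamma)}{\theta(a^{\alpha-\gamma}/p)}\prod_{\beta\in\Phi_\alpha\cap\Phi_\gamma}\theta(a^\beta).
$$

The set $\Phi_\gamma$ is the disjoint union of $\{\alpha,\gamma-\alpha\}$, $\Phi_\alpha\cap\Phi_\gamma$ and $\Psi$. On the wall,

$$
\theta(a^{\alpha-\gamma}/p)=\theta(psa^\gamma),\qquad \theta(a^{\gamma-\alpha})=-(sa^\gamma/q)\,\theta(sa^\gamma).
$$

The residue divided by $\mathcal R_{t/p}$ is therefore

$$
-\frac qs\sum_{\gamma\in\Phi_\alpha}a^{(\Delta-2)\gamma}\,Y_\gamma(a).\tag{2.8}
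$$

For $b^\alpha=1/s$, the first line of (2.7) together with (2.5) gives

$$
Y_\gamma(q^\mu b)=\begin{cases}Y_\gamma(b),&(\mu,\alpha)=0,\\ -s\,q^{\Delta-2}\,(q^\mu b)^{-(\Delta-2)\gamma}\,Y_\gamma(b),&(\mu,\alpha)=1.\end{cases}\tag{2.9}
$$

By the second case, (2.8) equals $q^{\Delta-1}\sum_\gamma Y_\gamma(b)$. By the first case, this sum is elliptic on the wall. Its possible simple poles at $b^\beta=1$, $\beta\perp\alpha$, cancel by reflection symmetry. It is therefore the constant $K(s)$.

It follows that $\mathcal D_s\mathcal I_k-q^{\Delta-1}K(s)\,\mathcal I_{k+1}$ lies in $\mathcal V_{k+1}$ and is regular on $a^\alpha=qp^{-k}$. By Lemma 2 it vanishes. This proves (1.2) at $s=p^k$.

By (A), each coefficient of $q$ in (1.2) is meromorphic in $s$ on $|s|<1$, including at $s=0$. The points $p^k$ accumulate at $0$, so (1.2) holds for all $s$.

**The constant is nonzero.** Using $\lambda^2\ge n^2/2$, one checks that the exponent of $q$ in (1.4) is positive except at $\lambda=0$ and possibly at $\lambda=\gamma$, where it is $\Delta-3$. Thus

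$$
\Theta_\gamma=1+\delta_{\Delta,3}\,(s/p)^2a^{5\gamma}+O(q).
$$

By the Atiyah–Bott formula,

$$
\sum_{\gamma\in\Phi_\alpha}\frac{b^{m\gamma}}{\prod_\Psi(1-b^\beta)}=s^{-m/2}\chi(X,\mathcal O(-m)),
$$

where $X$ is $\mathrm{Gr}(3,6)$, $\mathrm{OG}(6,12)$ or $E_7/P_7$. This variety has odd dimension and canonical bundle $\mathcal O(6-4\Delta)$. So $\chi$ equals $1$ for $m=0$, vanishes for $0<m<4\Delta-6$, and equals $-1$ for $m=4\Delta-6$. We obtain $K=1+\delta_{\Delta,3}/(ps)+O(q)$, and (1.6) follows.

**Recovering the full index.** The coefficient of $q^n$ in $\mathcal I$ has the form $s^{-n}\sum_{i\ge0}I_i(p)s^i$, where the $I_i$ are power series in $p$. The slice $s=p^k$ gives $I_0$ modulo $p^k$. Subtracting $I_0$ and repeating gives each $I_i$ to any desired order.

**A check.** For $E_6$ at $s=p$, insert $\mathcal I_{\rm Schur}=1+q\chi_{78}+q^2(\chi_{2430}+\chi_{78}+1)+\dots$ into the left side of (1.2), and evaluate the sum over $\gamma$ by Bott's theorem. The orders $q^0$ and $q^1$ vanish. At order $q^2$, the terms $\lambda=0$, $\lambda\in\Phi_\gamma$ and $\lambda=\gamma$ of (1.4) give

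$$
p^{-2}+(1-p^3)-p^5=(1+p^{-2})(1-p^5).
$$

The first factor is $K(p)$ at $q=0$. The second is the value of (3.1) below at $q=0$, $s=p^2$, as required.

## 3 Vanishing short multiplets in rank 1 SCFTs

Put $u=s^\Delta$ and $y=p/s$, so that $t=qy$. Define

$$
g_n=\frac{1-s^n}{1-ys^n},\qquad Z(u)=\frac{(yu;p)}{(u;p)}.
$$

We will show that for all seven theories

$$
\mathcal I=Z(u)\left[1+q\,\frac{1-s}{1-p}\cdot\frac{y(1-u)\chi_{\rm adj}-(1-y)(p+u/s)}{1-yu}+O(q^2)\right].\tag{3.1}
$$

The factor $Z(u)$ is the generalized Coulomb index of [6].

### 3.1 Gauge integrals at first order in $q$

The single-letter indices of the vector multiplet and half-hypermultiplet are

$$
f_V=\frac{s-p}{1-p}-q\,g_1(1+y)+O(q^2),\qquad f_H=t^{1/2}g_1\big(1+O(q)\big).
$$

At $q=0$ the $SU(n)$ measure is the Macdonald measure with parameters $(p,s)$. We use the following facts about its orthogonal polynomials $P_\nu$ and their duals $Q_\nu$ [15, Ch. VI]:

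- The total mass of the measure is $\prod_{j=2}^nZ(s^j)$.
- The normalized average of $|\mathrm{tr}\,z|^2$ is $g_n/g_1$.
- The Cauchy identity reads $\mathrm{PE}[g_1XX']=\sum_\nu P_\nu[X]Q_\nu[X']$, and $Q_{(1,1)}[X]=g_1g_2\wedge^2\!X$.

In the quivers below, the relative contributions at order $q$ are therefore

$$
SU(n)\text{ node}:\ -(1+y)(g_n-g_1),\qquad SU(m)\times SU(n)\text{ bifundamental}:\ y\,g_mg_n.\tag{3.2}
$$

For $n\ge3$, a set of $F$ fundamentals gives $yg_1g_n(\chi_F+1)$, where $\chi_F$ is the adjoint character of $SU(F)$. For $SU(2)$, half-hypermultiplet doublets with flavor character $X$ give $yg_1g_2\wedge^2\!X$. All other terms at this order carry center charge and average to zero.

### 3.2 $H_0$, $H_1$, $H_2$ and $D_4$ theories

Put $v=u/s$ and $[n]=(v^{n/2}-v^{-n/2})/(v^{1/2}-v^{-1/2})$. The four gauge theory integrals [16, 1] can be written as

$$
\mathcal I=\frac{\Gamma(u)}{\Gamma(v^2)}\,\frac{(p;p)(q;q)}2\oint\frac{dz}{2\pi iz}\,\frac{\Gamma(v)\Gamma(vz^{\pm2})}{\Gamma(z^{\pm2})}\,\mathrm{PE}\left[\frac{(pq/v)^{1/2}(1-v)}{(1-p)(1-q)}(z+z^{-1})X\right].
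$$

The table lists $X$ and the decomposition $\wedge^2X=M\chi_{\rm adj}+S$.

| | $X$ | $M$ | $S$ |
|---|---|---|---|
| $H_0$ | $[7]+1$ | – | $[11]+2[7]+[3]$ |
| $H_1$ | $(a+a^{-1})[4]$ | $[5]+1$ | $[7]+[3]$ |
| $H_2$ | $(x_1+x_1^{-1})[3]+x_2+x_2^{-1}$ | $[3]$ | $[5]-[3]+2$ |
| $D_4$ | $\sum_i(a_i+a_i^{-1})$ | $1$ | $0$ |

Apply section 3.1 with $s$ replaced by $v$. The leading term is $(pv;p)/(u;p)=Z(u)$. With $w=(1-v)(1-v^2)/v$, the relative coefficient of $q$ is

$$
\frac{pw\wedge^2\!X-(1-v)(v-p^2/v)+(u-v^2)(1-pv)\big(1+\frac p{uv^2}\big)}{(1-p)(1-pv)}.\tag{3.3}
$$

The three terms come from the doublets, the gauge node and the singlets. The four theories have $s=v^5,v^3,v^2,v$, and in each case the table gives

$$
wM=\frac{(1-s)(1-u)}s,\qquad wS=(u-v^2)\Big(v-\frac1{uv^2}\Big)-(1-s)\Big(1-\frac vs\Big).
$$

Substituting into (3.3) gives (3.1).

### 3.3 $E_6$, $E_7$ and $E_8$ theories

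Gauge $SU(\Delta-1)\subset E_n$ and attach the tail $[1]-SU(2)-\dots-SU(\Delta-1)$. The result is S-dual to a Lagrangian quiver with $F$ fundamentals at its $SU(\Delta)$ node [13].

| | Lagrangian quiver | $F$ | $(d_1,d_2)$ |
|---|---|---|---|
| $E_6$ | $SU(3)$ | 6 | $(3,3)$ |
| $E_7$ | $SU(2)-SU(4)$ | 6 | $(2,4)$ |
| $E_8$ | $SU(3)-SU(6)-SU(4)-SU(2)$ | 5 | $(3,2)$ |

The two arms of the quiver have ranks $d_i,2d_i,\dots,\Delta$, and $SU(F)$ is the commutant of $SU(\Delta-1)$ in $E_n$. Write the $E_n$ index as $f_0+qf_1+\dots$.

**Flavor representations.** We first show that $f_0$ is a singlet and that $f_1$ contains only the singlet and the adjoint.

Each side has $\Delta-2$ baryon numbers, which count epsilon tensors. On the tail they belong to the nodes $[1],SU(2),\dots,SU(\Delta-2)$. The duality matches them in order, since on both sides they are the differences of the charges of adjacent simple punctures. Fix them to be $\lambda_j\ge0$, and let $\lambda$ be the $SU(\Delta-1)$ weight with these Dynkin labels.

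This fixes the net charge of every hypermultiplet, and each unit of charge costs $t^{1/2}$. The tail therefore starts at order $t^e$, with $e=\frac12\sum_jj(\Delta-1-j)\lambda_j$. By the Cauchy identity and orthogonality, its leading coefficient is a nonzero multiple of $P_\lambda$.

The Lagrangian side starts at order at least $\frac12\sum_jn_j\ell_j\lambda_j$. Here the $j$-th node is $SU(n_j)$ and lies at distance $\ell_j$ from the flavor node. In the three cases this exceeds $e$ by

$$
\lambda_1,\qquad \lambda_1+\lambda_2,\qquad \lambda_1+\lambda_3+\lambda_4 .
$$

For $E_8$ we gain one more unit when $\lambda_2>0$, because the leading term then involves Macdonald polynomials with six rows in five flavor variables. For $E_8$ we may also replace $\lambda$ by its conjugate, since $-1\in W(E_8)$. In every case the excess can thus be taken to be at least $\min(2,\sum_j\lambda_j)$.

At order $t^e$ we learn that $\langle f_0P_\lambda\rangle=0$ for all $\lambda\ne0$. By Weyl invariance, $f_0$ is a singlet.

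At order $t^{e+1}$ we learn that $\langle f_1P_\lambda\rangle$ is independent of the $SU(F)$ fugacities whenever $\sum_j\lambda_j\ge2$. So a weight $\mu$ of $f_1$ with $(\mu,\beta)\ge2$ for a gauge root $\beta$ must lie in the span of the gauge roots. Every nonzero $\mu\in\Lambda$ has a Weyl conjugate satisfying this inequality. The stabilizer of $\beta$ acts irreducibly on $\beta^\perp$, so $\mu=m\beta$. If $m\ge2$, we get a contradiction from the conjugate weight $m\beta'$, where $\beta'\in\Phi_\beta$ is not a gauge root. Hence

$$
f_1=f_0\,(A\chi_{\rm adj}+B).
$$

**The coefficients.** Now take the sector with no baryon charge. The Casimir degrees on the two sides differ only by $\Delta$, so $f_0=Z(u)$.

At order $q$, the identity $yg_mg_{m+d}=-1+g_{m+d}/g_d+(1+y-1/g_d)g_m$ makes the contribution of an arm telescope:

$$
L_d\equiv\sum_{j=1}^{\Delta/d-1}\big[yg_{jd}\,g_{(j+1)d}-(1+y)g_{jd}\big]=\frac{g_\Delta}{g_d}-\frac\Delta d .
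$$

By (3.2), the duality gives

$$
\begin{aligned}
&L_{d_1}+L_{d_2}-(1+y)g_\Delta+(\Delta-2)(1+y)g_1+yg_1g_\Delta(\chi_F+1)\\
&\quad=L_1-yg_{\Delta-1}g_\Delta+(\Delta-1)(1+y)g_1+A\Big(\chi_F+\frac{g_{\Delta-1}}{g_1}-1\Big)+B .
\end{aligned}
$$

Therefore

$$
A=yg_1g_\Delta,\qquad B=L_{d_1}+L_{d_2}-L_1-(1+y)(g_1+g_\Delta)+2yg_1g_\Delta .
$$

To simplify $B$, write $1/g_n=1+\eta\kappa_n$, with $\eta=1-y$ and $\kappa_n=s^n/(1-s^n)$. In all three cases,

$$
\Delta-\frac\Delta{d_1}-\frac\Delta{d_2}=1,\qquad \sigma\equiv\kappa_1+\kappa_\Delta-\kappa_{d_1}-\kappa_{d_2}=\frac{s+u/s}{1-u}.
$$

It follows that

$$
\frac B{g_1g_\Delta}=-\eta\sigma+\eta^2\big[\kappa_1+\kappa_\Delta+\kappa_1(2\kappa_\Delta-\sigma)\big]=-\eta\sigma+\frac{\eta^2s}{1-u}=-\eta\,\frac{p+u/s}{1-u}.
$$

This proves (3.1) for the three $E_n$ theories.

### 3.4 Decomposition into short multiplets

With $D=(1-p)(1-q)$, the multiplet indices are [17]

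$$
\bar{\mathcal E}_{-r}=\frac{s^{r-2}(s-p)(s-q)}D,\qquad \mathcal J=\frac{t(1-s)}D,\qquad \mathcal T=\frac{(1-s)(tp+tq-pq)}D,
$$

$$
\bar{\mathcal C}_{R,-r(j,0)}=(-1)^{2j+1}\,t^Rs^r\,\frac{(1-s)(t-p)(t-q)}D\,\chi_{2j+1}\big(\sqrt{p/q}\big),
$$

and $\bar{\mathcal B}_{1,-r(0,0)}=-\bar{\mathcal C}_{0,1-r(0,0)}$. (The formula for $\bar{\mathcal C}$ printed in [1] has an extra factor of $t$.)

At $q=0$ we have $\mathrm{PE}[\bar{\mathcal E}_{-\Delta}]=Z(u)$. At order $q$, the first three terms of (1.7) contribute $g_1[y\chi_{\rm adj}-(1-y)(p+u/s)]$. The numerator of the fraction contributes $g_1(1-y)\,yu\,(\chi_{\rm adj}+u/s+p)$. Combining these shows that (1.7) is equivalent to (3.1).

Since (3.1) is exact in $s$, it constrains multiplets of arbitrarily large $U(1)_r$ charge. As in [1], the index sees only net multiplicities, that is, multiplicities modulo recombination. The vanishing statements below are meant in this sense.

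**The $\bar{\mathcal B}_1$ multiplets.** Equation (3.1) and the symmetry $p\leftrightarrow q$ determine the index through second order in $(p,q)$ at fixed $s$. Subtract $1+\chi_{\rm adj}\mathcal J+\sum_{n\ge1}\bar{\mathcal E}_{-n\Delta}$. The remainder is

$$
-\frac{1-s}{1-u}\Big[pq+\frac{u^2}s(p^2+pq+q^2)\Big].
$$

Up to cubic terms, we therefore have

$$
\mathcal I=1+\mathcal T+\chi_{\rm adj}\mathcal J+\sum_{n\ge1}\Big[\bar{\mathcal E}_{-n\Delta}+\bar{\mathcal C}_{0,-n\Delta(0,0)}+\bar{\mathcal C}_{0,1-(n+1)\Delta(1,0)}\Big].\tag{3.4}
$$

The $\bar{\mathcal C}_0$ multiplets here are exactly those that [18] argued must exist in any theory with a Coulomb branch. No $\bar{\mathcal B}_{1,r(0,0)}$ remains, for any $r$ or any flavor representation.

**Flavored multiplets of all spins.** The multiplet $\bar{\mathcal C}_{j,-r(j,0)}$ starts at order $q$, with coefficient $(-1)^{2j+1}yg_1(1-y)\,p^{2j}s^{r-j+1}$. By (3.1), its net multiplicity vanishes in every flavor representation other than the singlet and the adjoint.

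Let $N_{j,r}$ be its net multiplicity in the adjoint. The coefficient of $q\chi_{\rm adj}$ in (3.1) is $yg_1(pyu;p)/(pu;p)$. Subtracting $\mathcal J$ and using the $q$-binomial theorem gives

$$
\sum_{j,r}(-1)^{2j+1}N_{j,r}\,p^{2j}s^{r-j+1}=\sum_{n\ge1}\frac{(p^2/s;p)_{n-1}}{(p;p)_n}\,p^ns^{n\Delta}.\tag{3.5}
$$

Only the terms with $n\le2j$ contribute at spin $j$. Hence, for every $j$,

$$
N_{j,r}=0\qquad\text{for}\quad r>(2\Delta+1)j-1 .
$$

### 3.5 The $\mathcal T\times\mathcal J$ OPE

The term $-\chi_{\mathcal I_2}\hat{\mathcal B}_2$ in (1.1) expresses the Joseph relations, which also hold for $E_8$. To interpret the last term, we compute norms in the associated vertex algebra, following the method of [4, 19]. The level is $k_{2d}=-\Delta$ and the central charge is $c_{2d}=-2-2h^\vee$.

The adjoint quasi-primaries of weight three in $T\times J$ and $J\times J$ are

$$
V_1^a=(L_{-2}J^a_{-1}-J^a_{-3})|0\rangle,\qquad V_2^a=\big(if^{abc}J^b_{-2}J^c_{-1}+\tfrac23h^\vee J^a_{-3}\big)|0\rangle .
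$$

Both have $SU(2)_R$ spin at most two. An interacting theory has no higher-spin currents, so both belong to $\hat{\mathcal C}_{1(0,0)}$ multiplets. The commutation relations, with $f^{acd}f^{bcd}=2h^\vee\delta^{ab}$, give the Gram matrix

$$
k_{2d}\begin{pmatrix}\frac12(c_{2d}+2)&-2h^\vee\\-2h^\vee&4h^\vee\big(k_{2d}+\frac{h^\vee}6\big)\end{pmatrix}=h^\vee\Delta\begin{pmatrix}1&2\\2&4\end{pmatrix}.\tag{3.6}
$$

The norm of $V_1$ is nonzero, which proves (1.8). The matrix has rank one, so four-dimensional unitarity implies

$$
V_2^a=2V_1^a .
$$

Thus $\mathcal T\times\mathcal J$ and $\mathcal J\times\mathcal J$ contain the same adjoint $\hat{\mathcal C}_{1(0,0)}$ multiplet. The term $-\chi_{\rm adj}\hat{\mathcal C}_{1(0,0)}$ in (1.1) records this relation.

Finally, we check that nothing else contributes to this term for $E_8$. The other component of $\wedge^2\mathbf{248}$ contains the state $(J^\alpha_{-2}J^\beta_{-1}-J^\beta_{-2}J^\alpha_{-1})|0\rangle$ with $(\alpha,\beta)=1$. Its norm is $4k_{2d}^2\ne0$. The modular differential equation [20] fixes the coefficient of $q^3$ in the Schur index to be

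$$
1821002=27249+1763125+30628 .
$$

The three summands are the derivatives of weight-two operators, the $\hat{\mathcal B}_3$ multiplets, and the $\hat{\mathcal C}_{1(0,0)}$ multiplets in $\wedge^2\mathbf{248}$. They exhaust the coefficient, which completes the derivation of (1.1) for $E_8$.
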